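\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Lef}{\mathbb L}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\Or}{\mathcal O}
\newcommand{\NM}{\mathsf{NM}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Pbar}{\overline{\mathrm{Perv}}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Mer}{\mathrm{Mer}}
\newcommand{\Kh}{\widehat K}
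\newcommand{\Bh}{\widehat B}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dR}{\mathfrak{dr}}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{F\!L}

\begin{document}
\title[Local and global Galois groups of Euler--Mellin integrals]{Euler--Mellin integrals, their expansions at rational exponents, and the Zariski density of the local motivic Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Dupont showed that the `local' action of the motivic Galois group on the Taylor expansion of a Lauricella function at the origin is compatible with the `global' action of a Tannaka group on the function itself. We prove such a compatibility together with its converse, for all integrals $\int f_1^{s_1}\cdots f_r^{s_r}\eta$ and at every rational value of the exponents. The local action is Zariski dense in the global motivic group, once one removes the characters coming from Tate twists and roots of unity, which it cannot detect. In particular its Zariski closure does not depend on the point of expansion. The proof rests on a rigidity property of single-valued periods. For Lauricella functions the group is $\GL_n$ for every configuration of singular points, and the motivic series of Brown and Dupont are algebraically independent.
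\end{abstract}
\maketitle

\section{Introduction}

Let $k\subset\C$ be an algebraically closed field, let $X$ be a smooth affine variety over $k$, and let $f=(f_1,\ldots,f_r)$ be a morphism from $X$ to the torus $T=\G_m^r$. This paper concerns the Euler--Mellin integrals
\begin{equation}\label{eq:L}
L_{ij}(s)=\int_{\gamma_i}f_1^{s_1}\cdots f_r^{s_r}\,\eta_j\ ,\qquad 1\le i,j\le n\ ,
\end{equation}
where the twisted cycles $\gamma_i$ and the algebraic top forms $\eta_j$ give bases of twisted homology and cohomology for generic $s$. The basic example is $X=\A^1\setminus\Sigma$, with $\Sigma=\{0,\sigma_1,\ldots,\sigma_n\}$ and $f=(x,1-x/\sigma_1,\ldots,1-x/\sigma_n)$. In suitable bases it gives the matrix $L_\Sigma$ of Lauricella functions studied by Brown and Dupont \cite{BD}. As they point out, Galois theory applies to such functions in two ways.
\begin{enumerate}
\item[(G)] Twisted cohomology for generic $s$ is an object of a Tannakian category, whose group acts on the matrix $L(s)$ as a whole.
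\item[(L)] The Taylor coefficients of $L(s)$ at a rational point $s=a$ are periods of ordinary motives, and the motivic Galois group acts on their lifts one at a time.
\end{enumerate}
Their main result \cite[Theorems 1.1 and 1.2]{BD} lifts the expansion of $L_\Sigma$ at $a=0$ to a matrix $\FL^\mm_\Sigma$ of motivic series, and shows that its coaction (L) is given by the same formula as the coaction (G). This bounds the local action from above. It leaves open how much of the global group is reached. They also ask for a Tannakian framework governing the expansions at all rational points, whose coefficients are periods of very different motives \cite[\S1.3.1]{BD}. We answer both questions for all integrals \eqref{eq:L}.

\subsection{Contents}
Write $q_j=e^{2\pi is_j}$ and $K=\C(q_1,\ldots,q_r)$. In \S\ref{sec:global} we form the category of perverse Nori motives on $T$ modulo those of Euler characteristic zero, and call its objects \emph{Mellin motives}. It is Tannakian under convolution, and generic twisted Betti cohomology is a fiber functor $\omega$ over $K$. A Mellin motive $M$ has a period matrix $L(s)$ and a \emph{global group} $G(M)\subset\GL(\omega(M))$. The integrals \eqref{eq:L} form the period matrix of a Mellin motive $M_{X,f}$.

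The simplest Mellin motives are the Tate twists $\delta_\zeta(l)$ of skyscraper sheaves at torsion points $\zeta\in T$. Their periods are $(2\pi i)^{-l}\zeta^s$. Let $G^\flat(M)$ be the subgroup of $G(M)$ acting trivially on those $\delta_\zeta(l)$ which lie in the Tannakian category generated by $M$. It is normal, and the quotient is diagonalisable of dimension at most one.

Let $\GG$ be the group of complex points of Nori's motivic Galois group of $k$, let $g\mapsto\lambda_g$ be its character on $\Q(-1)$, and let $\GG^1=\ker\lambda$. Given $a\in\Q^r$, put $\eps=s-a$ and embed $K$ in $\Kh=\mathrm{Frac}\,\C[[\eps]]$ by Taylor expansion. As in \cite{BD}, the variables $\eps$ have weight $-2$ and are rescaled by $\GG$. The part of $\GG$ which acts $\Kh$-linearly is therefore $\GG^1$.

\begin{thm}\label{thm:main}
Let $M$ be any Mellin motive and let $a$ be any point of $\Q^r$.
\begin{enumerate}[(i)]
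\item The expansion of $L(a+\eps)$ lifts to a matrix $L^\mm_a(\eps)$ of power series whose coefficients are motivic periods. Its normalised coaction is
\begin{equation}\label{eq:coaction}
\Delta_{\mathrm{nor}}L^\mm_a(\eps)=L^\mm_a(\eps)\otimes L^\dR_a\big((\Lef^\dR)^{-1}\eps\big)\ ,
\end{equation}
where $\Lef^\dR$ is the de Rham Lefschetz period. The resulting action of $\GG^1$ on $V_a(M)=\omega(M)\otimes_K\Kh$ is given by a homomorphism $\rho_a:\GG^1\to G(M)(\Kh)$.
\item The Zariski closure of $\rho_a(\GG^1)$ is exactly $G^\flat(M)\times_K\Kh$.
\end{enumerate}
\end{thm}

Part (i) follows formally from the construction. The substance of the theorem is (ii). It implies that the expansion at a single rational point determines the Galois group of all the others.

\begin{cor}\label{cor:main}
\begin{enumerate}[(i)]
\item The Zariski closure of the local action descends to a group over $K$ which is the same for all $a\in\Q^r$. It contains the identity component of the difference Galois group $\Pi(M)$ of the contiguity relations of $L(s)$.
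\item For all Mellin motives $M,M'$ and all $a\in\Q^r$,
$$\dim_{\Kh}\Hom_{\GG^1}\big(V_a(M),V_a(M')\big)=\sum_{\zeta,\,l}\dim_\Q\Hom\big(M*\delta_\zeta(l),M'\big)\ .$$
Thus the local representation at one rational point determines a simple Mellin motive up to a twist by some $\delta_\zeta(l)$.
\end{enumerate}
\end{cor}

In the last section we compute these groups in the setting of \cite{BD}. No genericity is required of $\Sigma$.

\begin{thm}\label{thm:lauricella}
Let $\Sigma=\{0,\sigma_1,\ldots,\sigma_n\}\subset k$ consist of $n+1\ge2$ distinct points.
\begin{enumerate}[(i)]
\item At every $a\in\Q^{n+1}$, the local action on the Lauricella functions is Zariski dense in $\GL_n$.
\item For very general $s\in\C^{n+1}$, the Tannaka group of the Betti--de Rham object $M_\Sigma(s)$ of \cite[\S3.1]{BD} is also $\GL_n$.
\item If $\Sigma$ lies in a number field, the $n^2$ entries of $\FL^\mm_\Sigma$ are algebraically independent over $\Q[[s_0,\ldots,s_n]]$.
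\end{enumerate}
\end{thm}

The difficulty in Theorem \ref{thm:main} (ii) is that a line stable under the local action is a purely formal object, whereas the contiguity relations move $s$ by integers. We first show, using the Hodge filtration, that such a line is defined over $\C(s)$ in a de Rham basis (\S\ref{sec:local}). The conjugate filtration shows that it is also defined over $\C(s)$ in an antiholomorphic de Rham basis. The two bases differ by the single-valued period matrix. A residue computation shows that this matrix can be rational in $s$ only for sums of exponentials $y^s$ (\S\ref{sec:rigidity}). This reduces the theorem to exponentials, where it follows from Kummer theory (\S\ref{sec:compare}).

\subsection{Example}\label{sec:example}
Let $r=1$ and $M=\delta_y$, so that $L(s)=y^s$. If $y$ is not a root of unity, then $G(M)=\G_m$, and the local action is dense because the motivic logarithm of $y$ is not fixed by $\GG^1$. If $y$ has finite order $d$, then $G(M)=\mu_d$ while $\GG^1$ acts trivially. So $G^\flat(M)$ cannot be replaced with $G(M)$ in Theorem \ref{thm:main}.

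For the beta function at $a=0$, density in $\G_m$ amounts to the non-vanishing of some $\zeta^\dR(2j+1)$. This is detected by the fact that the single-valued period $-\beta(s_0,s_1)/\beta(-s_0,-s_1)$ is not constant. Our proof is a generalisation of this observation.

\subsection{Comments}
\subsubsection{Earlier work}
Coaction formulae for hypergeometric functions were conjectured in \cite{ABDGM}. After \cite{BD}, further cases were studied in \cite{BMRS,Kam,FHKRSV}. Brown, Dupont, Fres\'an and Tapu\v{s}kovi\'c have announced that the series expansions of general algebraic Mellin transforms are closed under the motivic coaction, by means of a formal version of twisted cohomology \cite{BDFT}. Theorem \ref{thm:main} (i) for $a=0$ is in substance their statement, and the idea of viewing formal twisted cohomology as a limit of motives should be credited to them. The name `Mellin motive' is already used for a theory under development (see \cite{CDDKLSS}); we borrow it without claiming that the categories agree. All these results concern compatibility. To our knowledge the converse, Theorem \ref{thm:main} (ii), is new.

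The convolution category is due to Gabber and Loeser \cite{GL}, and its relation with difference equations to Loeser and Sabbah \cite{LS1,LS2}. The arguments of \S\ref{sec:exact} are modelled on the normality theorem for monodromy groups \cite{And}.

\subsubsection{Scope}
We determine the Zariski closure of the local action, not its exact image, and we prove nothing about the transcendence of individual Taylor coefficients. Our global group is motivic, whereas that of \cite{BD} is defined by Betti and de Rham realisations. We compare the two only for Lauricella functions, since for constant motives their equality is an open conjecture. Finally, we do not need to identify our lift at $a=0$ with $\FL^\mm_\Sigma$: Theorem \ref{thm:lauricella} (iii) is proved directly for the series of \cite{BD}.

\subsubsection*{Conventions}
We extend the scalars of motivic periods to $\C$. `Very general' means outside a countable union of proper closed analytic subsets. A \emph{tensor construction} on an object is a finite sum of tensor products of copies of it and its dual. We use two standard facts. The first is Chevalley's theorem: a closed subgroup of $\GL(V)$ is the stabiliser of a line in a tensor construction on $V$. The second concerns a full Tannakian subcategory closed under subquotients: the invariants of the kernel of the corresponding map of groups are given by the largest subobject lying in that subcategory \cite[\S8]{Del}.

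\section{Cohomology with coefficients on a torus}

In this section and the next we work over $\C$. Let $\Perv$ be the category of algebraically constructible perverse sheaves of $\C$-vector spaces on $T$.

\subsection{Betti cohomology}
Let $R=\C[q_1^{\pm1},\ldots,q_r^{\pm1}]$, and let $\LL=R\,x^{-s}$ be the rank one local system of $R$-modules with monodromy $q_j^{-1}$ around $x_j=0$. For $\alpha\in\C^r$, let $\LL_\alpha$ be its specialisation at $q=e^{2\pi i\alpha}$. For $P\in\Perv$ put
$$B(P)=H^0(T,P\otimes\LL)\ ,\qquad\omega(P)=B(P)\otimes_RK\ .$$
The $R$-module $B(P)$ is finitely generated. By Artin vanishing there is no cohomology in positive degrees, so $B(P)/IB(P)=H^0(T,P\otimes\LL/I\LL)$ for every ideal $I$. Call $P$ \emph{negligible} if $\omega(P)=0$.

\begin{thm}[\cite{GL}; see \cite{Kra,LMW} for complex varieties]\label{thm:GL}
\begin{enumerate}
\item One has $H^i(T,P\otimes\LL)\otimes_RK=0$ for $i\neq0$. Hence $\omega$ is exact and $\dim\omega(P)=\chi(T,P)$.
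\item The quotient $\Pbar$ of $\Perv$ by the negligible objects is Tannakian for the product $P*Q=\pH^0\mult_*(P\boxtimes Q)$. Using $\mult_!$ gives the same product on $\Pbar$. The unit is $\delta_1$, and $P^\vee$ is the pull-back of the Verdier dual under inversion. The K\"unneth map makes $\omega$ a fiber functor.
\item A simple negligible object has the form $\LL_\alpha\otimes\pi^*P'[1]$, where $\pi$ is the quotient of $T$ by a one-dimensional subtorus and $P'$ is perverse.
\end{enumerate}
\end{thm}

\begin{defn}
An object of $\Pbar$ is \emph{punctual} if it is isomorphic in $\Pbar$ to a finite sum of skyscraper sheaves $\delta_y$. Let $\Pi=\mathrm{Aut}^\otimes(\omega)$ be the group of $\Pbar$, and let $\Pi'$ be the kernel of its action on punctual objects. Their images in $\GL(\omega(P))$ are denoted by $\Pi(P)$ and $\Pi'(P)$.
\end{defn}

\subsection{de Rham cohomology and contiguity}
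Let $\mathcal P$ be the regular holonomic algebraic $\mathcal D$-module whose de Rham complex is $P$, and let $\Gamma(P)$ be its module of global sections. Let $s_j$ act on it by $-x_j\partial_j$. An element $\eta\in\Gamma(P)$, multiplied by $\bigwedge_j dx_j/x_j$, is a top form for the connection
$$\nabla_s=\nabla+\sum_js_j\,\frac{dx_j}{x_j}\ .$$
If $s$ is treated as a holomorphic parameter, the analytic de Rham complex of $\nabla_s$ is quasi-isomorphic to $P\otimes\LL\otimes_R\Or_{\C^r}$. So the class of $\eta$ is a global section $[\eta]$ of the coherent analytic sheaf $B(P)\otimes_R\Or_{\C^r}$. Its value at $\alpha$ is given by the comparison isomorphism $\Gamma(P)/(s-\alpha)\Gamma(P)\cong H^0(T,P\otimes\LL_\alpha)$. With $e_j$ the standard basis of $\Z^r$, we have
\begin{equation}\label{eq:shift}
[x_j\eta](s)=[\eta](s+e_j)\ ,\qquad[-x_j\partial_j\eta](s)=s_j[\eta](s)\ .
\end{equation}

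Let $\Mer$ be the field of meromorphic functions on $\C^r$, and put
$$V(P)=\omega(P)\otimes_K\Mer\ ,\qquad D(P)=\Gamma(P)\otimes_{\C[s]}\C(s)\ .$$
The space $D(P)$ has dimension $\chi(T,P)$ by \cite{LS1,LS2}. Since the $[\eta]$ generate every fiber, $\eta\mapsto[\eta]$ gives an isomorphism $D(P)\otimes_{\C(s)}\Mer\cong V(P)$. We regard $D(P)$ as a $\C(s)$-structure on $V(P)$. It is functorial on $\Pbar$ and compatible with tensor products, because $[\eta\boxtimes\eta']=[\eta]\otimes[\eta']$. Hence it is compatible with duals.

The translations $\tau_j:s\mapsto s+e_j$ act on $V(P)$ through $\Mer$. They preserve $D(P)$ by \eqref{eq:shift}; these are the contiguity relations.

\begin{lem}\label{lem:sub}
Every translation-stable $\C(s)$-subspace of $D(P)$ equals $D(P')$ for some $P'\subset P$. If $D(P)$ and $D(Q)$ are isomorphic compatibly with translations, then $P\cong Q$ in $\Pbar$.
\end{lem}
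\begin{proof}
The inverse image of the subspace in $\Gamma(P)$ spans it, and is stable under the $x_j^{\pm1}$ and $x_j\partial_j$. It is therefore a $\mathcal D$-submodule, and corresponds to some $P'\subset P$. For the second assertion, apply the first to the graph of the isomorphism.
\end{proof}

Thus $\Pi(P)$ is the Galois group of the difference module $D(P)$. Since $D(\delta_y)=\C(s)y^s$, an object $P$ is punctual if and only if $D(P)$ is spanned by common eigenvectors of the $\tau_j$ with eigenvalues in $\C^\times$.

\subsection{Complex conjugation}
The involution $(c\varphi)(s)=\overline{\varphi(-\bar s)}$ of $\Mer$ fixes each $q_j$, preserves $\C(s)$, and conjugates $\tau_j$ to $\tau_j^{-1}$. Let $\overline P$ be obtained from $P$ by conjugating coefficients. Conjugation $B(\overline P)\to B(P)$ extends to a $c$-semilinear bijection $c:V(\overline P)\to V(P)$. Define
$$\Db(P)=c\,D(\overline P)\subset V(P)\ .$$
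This is a second $\C(s)$-structure on $V(P)$. Like $D(P)$, it is translation-stable, functorial, and compatible with tensor products and duals. Counting dimensions gives $\Db(P')=\Db(P)\cap V(P')$ for $P'\subset P$.

\begin{rem}\label{rem:sv}
Suppose that $P$ has rational coefficients. Let the columns of $L(s)$ express a basis of $D(P)$ in a Betti basis defined over $\Q(q)$. Then the columns of $\overline{L(-\bar s)}$ express a basis of $\Db(P)$. The transition matrix $\overline{L(-\bar s)}{}^{\,-1}L(s)$ is the single-valued period matrix, as in \cite[\S2.3]{BD}.
\end{rem}

\section{Rigidity of single-valued periods}\label{sec:rigidity}

\begin{prop}\label{prop:rigid}
If $D(P)=\Db(P)$, then $P$ is punctual.
\end{prop}

\begin{proof}
\emph{The case $r=1$.} Replacing $P$ with a subquotient which is isomorphic to it in $\Pbar$, we may assume that it has no non-zero negligible subobject or quotient. We show that it then has finite support. For every $\alpha$ we have
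$$H^{-1}(T,P\otimes\LL_\alpha)=\Hom(\LL_{-\alpha}[1],P)=0\ .$$
So $q-e^{2\pi i\alpha}$ is injective on $B(P)$, and $B(P)\otimes_R\Or_\C$ is a vector bundle.

Suppose that the support is not finite. On a small punctured disc $\Delta^*$ around $0$ we have $P=\mathcal V[1]$ for a non-zero local system $\mathcal V$. Choose $\alpha\in\C$ and a non-zero morphism $\varphi:\mathcal V\otimes\LL_\alpha\to\C_{\Delta^*}$. View it as a horizontal map $(\mathcal P^{\mathrm{an}},\nabla_\alpha)\to(\Or_{\Delta^*},d)$. For $\eta\in\Gamma(P)$, the function $\varphi(\eta)$ is meromorphic at $0$, by regularity. Restriction to $\Delta^*$, followed by $\varphi$, defines a linear form
$$\ell:H^0(T,P\otimes\LL_\alpha)\longrightarrow H^1(\Delta^*,\C)=\C\ .$$
Its source is the fiber of $B(P)\otimes_R\Or_\C$ at every point $\alpha+j$, $j\in\Z$. By \eqref{eq:shift},
\begin{equation}\label{eq:residue}
\ell\big([\eta](\alpha+j)\big)=\oint x^j\varphi(\eta)\,\frac{dx}x\ ,
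\end{equation}
and this vanishes for $j\gg0$. Apply the same argument to $\overline P$, $-\bar\alpha$ and $\overline\varphi$, and then apply $c$. We find that, for $\eta'\in\Gamma(\overline P)$,
\begin{equation}\label{eq:residue2}
\ell\big((c[\eta'])(\alpha+j)\big)=0\qquad\hbox{for }j\ll0\ .
\end{equation}

By hypothesis, for every $\eta$ there are a non-zero $b\in\C[s]$ and an $\eta'$ such that $b[\eta]=c[\eta']$ in $V(P)$. Both sides are holomorphic sections of a vector bundle, so they agree at every point. By \eqref{eq:residue2}, the integral \eqref{eq:residue} then vanishes for $j\ll0$ as well. Hence $\varphi(\eta)$ is a Laurent polynomial. It follows that $\eta\mapsto\varphi(\eta)x^{-\alpha}$ is a non-zero morphism of $\mathcal D$-modules
$$\Gamma(P)\longrightarrow\C[x^{\pm1}]\,x^{-\alpha}\ .$$
Its target is negligible, which is a contradiction.

\smallskip
\emph{Restriction to lines.} Let $r\ge2$ and write $s=(s_1,s')$. For $\beta\in\C^{r-1}$ put
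$$P_\beta=\pH^0(x_1)_*\big(P\otimes\LL_{(0,\beta)}\big)\ .$$
By generic topological triviality of the stratified map $x_1$ \cite{Ver}, there is a finite set $Y\subset\C^\times$ outside which all the $P_\beta$ are lisse. Since $x_1$ is affine, $(x_1)_*$ is right $t$-exact. So $B(P_\beta)$ and $\Gamma(P_\beta)$ are the specialisations of $B(P)$ and $\Gamma(P)$ at $s'=\beta$, and the sections $[\eta]$ specialise to their restrictions to $\C\times\{\beta\}$. The same holds for the sections $c[\eta']$, because $\overline{P_\beta}=\overline P_{-\bar\beta}$.

Choose bases of $D(P)$ and $\Db(P)$ consisting of such sections. For very general $\beta$ they restrict to bases of $V(P_\beta)$, and the transition matrix restricts to a rational one. Thus $D(P_\beta)=\Db(P_\beta)$. By the case $r=1$, the space $D(P_\beta)$ is spanned by eigenvectors of $\tau_1$ with eigenvalues in $Y$.

Let $k_0\subset\C$ be a countable field containing $Y$ over which the matrix of $\tau_1$ on $D(P)$ is defined. We may take the coordinates of $\beta$ to be algebraically independent over $k_0$, so that $k_0(s')\cong k_0(\beta)$. The equation $\tau_1v=yv$ is a linear difference system over $k_0(\beta)(s_1)$. The space of its rational solutions commutes with the extension of constants $k_0(\beta)\subset\C$. Therefore $D(P)$ itself is spanned by eigenvectors of $\tau_1$ with eigenvalues in $Y$. In the same way it is spanned by eigenvectors of each $\tau_j$, with constant eigenvalues.

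\smallskip
\emph{Common eigenvectors.} We show by induction on $r$ that any difference module $D$ with this last property is spanned by common eigenvectors. Let $D_y=\ker(\tau_1-y)$. A non-zero $u\in\C(s)$ with $\tau_1u/u$ constant lies in $\C(s')$. Applying $\tau_1$ to a shortest linear relation between eigenvectors therefore shows that
$$D=\bigoplus_y\C(s)\otimes_{\C(s')}D_y\ .$$
Each $D_y$ is stable under $\tau_2,\ldots,\tau_r$. Expand an eigenvector of $\tau_j$, $j\ge2$, as a Laurent series in $s_1$. The components of its coefficients are eigenvectors of $\tau_j$ in the $D_y$, or zero. So each $D_y$ is spanned by eigenvectors of each $\tau_j$, and the induction hypothesis applies to it. We conclude by Lemma \ref{lem:sub}.
\end{proof}

\begin{prop}\label{prop:line}
Let $W\subset V(P)$ be a line which is spanned by an element of $D(P)$ and also by an element of $\Db(P)$. Then $W$ is stable under $\Pi'$.
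\end{prop}

\begin{proof}
All the translates of $W$ under $\Z^r$ have the same two properties. By Lemma \ref{lem:sub}, their sum is $V(P_1)$ for some $P_1\subset P$. Write $V(P_1)$ as a direct sum of finitely many translates, one of which is $W$, and let $e$ be the projector onto $W$. This decomposition is defined over both $\C(s)$-structures. So $e$ belongs to
$$E=D(P_1*P_1^\vee)\cap\Db(P_1*P_1^\vee)\ .$$
The space $E$ is translation-stable, hence equal to $D(P_2)$ for some $P_2\subset P_1*P_1^\vee$. It is contained in $\Db(P_1*P_1^\vee)\cap V(P_2)=\Db(P_2)$. Thus $D(P_2)=\Db(P_2)$, and $P_2$ is punctual by Proposition \ref{prop:rigid}. The group $\Pi'$ therefore stabilises $V(P_1)$ and commutes with $e$. So it stabilises the image $W$ of $e$.
\end{proof}

\section{Mellin motives and the `global' group}\label{sec:global}

\subsection{Definitions}
We use the categories $\NM(S)$ of perverse Nori motives on quasi-projective $k$-varieties $S$, through the following properties.
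\begin{enumerate}
\item $\NM(S)$ is a $\Q$-linear abelian category with a faithful exact functor to rational perverse sheaves on $S(\C)$, and $\NM(\mathrm{Spec}\,k)$ is Nori's category. The derived categories carry the six operations and Verdier duality, compatibly with this functor \cite{IM,Ter}.
\item This functor factors through an exact realisation in Saito's mixed Hodge modules \cite{Sai}, which commutes with the six operations and respects weights \cite{Tub}. In particular, local monodromies on curves are quasi-unipotent.
\item Every object has a finite weight filtration \cite{IM}. By (2), the perverse sheaves underlying its graded pieces are semisimple.
\end{enumerate}
For $M\in\NM(T)$, let $M_\C\in\Perv$ be the underlying complex perverse sheaf. We write $B(M)$ for $B(M_\C)$, and so on.

\begin{defn}
The category of \emph{Mellin motives} is the quotient of $\NM(T)$ by the objects $M$ for which $M_\C$ is negligible.
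\end{defn}

Convolution, its constraints, and the evaluation and coevaluation maps are all built from the six operations. The invertibility of $\mult_!\to\mult_*$ and the identities between these maps can be checked after the faithful exact functor $M\mapsto M_\C$ to $\Pbar$. Hence Mellin motives form a Tannakian category over $\Q$, with fiber functor $\omega$ over $K$. Let $G$ be its group, and $G(M)$ the image of $G$ in $\GL(\omega(M))$. There is a natural homomorphism $\Pi\to G$.

Choose $\eta_1,\ldots,\eta_n\in\Gamma(M)$ giving a basis of $D(M)$, and $R$-linear forms $\gamma_1,\ldots,\gamma_n$ on $B(M)$ giving a basis of $\omega(M)^\vee$. The \emph{period matrix} of $M$ is the matrix of entire functions $L_{ij}=\gamma_i[\eta_j]$.

\begin{example}
For $(X,f)$ as in the introduction, put $M_{X,f}=\pH^0f_*\Q[\dim X]$. Since $f$ is affine, $B(M_{X,f})=H^{\dim X}(X,f^*\LL)$. Top forms on $X$ give elements of $\Gamma(M_{X,f})$, twisted cycles give linear forms on $B(M_{X,f})$, and the pairing between them is \eqref{eq:L}.
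\end{example}

A \emph{punctual motive} is a finite sum of objects $\delta_y\otimes A$, with $y\in T(k)$ and $A$ a Nori motive over $k$. These form a full Tannakian subcategory closed under subquotients. Writing $G_\mot$ for Nori's motivic Galois group, we obtain an exact sequence of group schemes over $K$,
\begin{equation}\label{eq:exact}
1\longrightarrow N\longrightarrow G\longrightarrow G_\mot\times\Hom(T(k),\G_m)\longrightarrow1\ ,
\end{equation}
which defines $N$. Let $G^1_\mot=\ker\lambda$ and $S=\Hom(T(k)/T(k)_{\mathrm{tors}},\G_m)$. Let $G^\flat$ be the inverse image of $G^1_\mot\times S$. It is the kernel of the action of $G$ on all the $\delta_\zeta(l)$, and its image in $G(M)$ is $G^\flat(M)$.

\subsection{The kernel $N$ is geometric}\label{sec:exact}

\begin{lem}\label{lem:invariants}
Every $\Pi'$-invariant vector of $\omega(M)$ is $N$-invariant.
\end{lem}

\begin{proof}
We must show that the largest punctual subobject of $M_\C$ in $\Pbar$ comes from a punctual motive. Dividing by the largest negligible subobject in $\NM(T)$, assume that $M$ has no non-zero negligible subobject. We claim that $M_\C$ has none either.

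Otherwise it contains a simple object $P=\LL_\alpha\otimes\pi^*P'[1]$, by Theorem \ref{thm:GL}. This is a direct summand of $\mathrm{gr}^WM_\C$. Restrict to a fiber of $\pi$ on which $P$ is non-zero. Quasi-unipotence shows that $\LL_\alpha$ has finite order, say $d$, along the fibers of $\pi$. If $[d]$ denotes the $d$-th power map of $T$, then $[d]^*P=\pi^*P''[1]$ for some perverse $P''$. Its inclusion in $[d]^*M_\C$ factors through the adjunction morphism
$$M_1:=\pi^*\big(\pH^{-1}\pi_*[d]^*M\big)[1]\longrightarrow[d]^*M\ ,$$
which is therefore non-zero. Since $[d]$ is finite \'etale, we get a non-zero morphism $[d]_*M_1\to M$ in $\NM(T)$. Its source has Euler characteristic zero. This contradiction proves the claim.

By the claim, $\Hom_{\Pbar}(\delta_y,M_\C)=\Hom_\Perv(\delta_y,M_\C)=H^0(i_y^!M_\C)$, where $i_y$ is the inclusion of $y$. Fix a stratification over $k$ adapted to $M$. This space vanishes unless $y$ is a zero-dimensional stratum, in which case $y\in T(k)$. So the largest punctual subobject of $M_\C$ comes from the punctual motive $\bigoplus_y\delta_y\otimes H^0(i_y^!M)$.
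\end{proof}

\begin{prop}\label{prop:N}
Let $\Omega$ be a field containing $K$. Every $\Pi'$-stable line $W\subset\omega(M)\otimes_K\Omega$ is $N$-stable.
\end{prop}

\begin{proof}
As a representation of $\Pi'$, the line $W$ embeds in $\omega(M')\otimes\Omega$ for some weight-graded piece $M'$ of $M$. Since $M'_\C$ is semisimple, $\Pi(M')$ is reductive, and so is its normal subgroup $\Pi'(M')$. Hence $\omega(M'^\vee)\otimes\Omega$ contains a line $W'$ on which $\Pi'$ acts by the inverse character. Then $W\otimes W'\subset\omega(M*M'^\vee)\otimes\Omega$ is fixed by $\Pi'$, and so by $N$, by Lemma \ref{lem:invariants}. A group which fixes a non-zero pure tensor stabilises the lines spanned by its factors.
\end{proof}

\section{`Local' motivic coaction at a rational point}\label{sec:local}

\subsection{Logarithm sheaves}
Let $\LL_\Q=\Q[q^{\pm1}]x^{-s}$. For $d,j\ge1$ put
$$\LL_{d,j}=\LL_\Q/(q_1^d-1,\ldots,q_r^d-1)^j\ ,\qquad\Log_j=\LL_{1,j}\ .$$
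The $\Log_j$ are the usual logarithm sheaves (see \cite{HK}). The local system $\Log_2$ is the Kummer extension of $\Q$ by $\Q(1)^r$. It is motivic, and split at $1$, by the decomposition $R\Gamma(\G_m,\Q)=\Q\oplus\Q(-1)[-1]$. The isomorphisms
$$\Log_j\cong\mathrm{Sym}^{j-1}\Log_2\ ,\qquad\LL_{d,j}\cong[d]_*\Q\otimes\Log_j$$
then make every $\LL_{d,j}$ a motivic local system. Its stalk at $1$ is $\Q[(\Z/d)^r]\otimes\Q[t_1,\ldots,t_r]/(t)^j$. Here the first factor is a trivial motive, since $k$ is algebraically closed, and each $t_i=\log q_i$ spans a copy of $\Q(1)$.

A map between the local systems underlying two motivic local systems $A,A'$ on a connected variety is motivic as soon as one of its stalks is. Indeed, the $H^0$ of $A^\vee\otimes A'$ is a submotive of that stalk. So the transition maps between the $\LL_{d,j}$, their structures of modules over their stalks at $1$, and the products $\LL_{d,j}\boxtimes\LL_{d,j}\to\mult^*\LL_{d,j}$ are all motivic.

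With $t=2\pi i\eps$, the Hodge realisation of $\Log_j$ is the logarithmic variation. Its bundle is $\Or_T[\eps]/(\eps)^j$, its connection is $d+\sum\eps_i\,dx_i/x_i$, and $F^p$ is spanned by the monomials of degree at most $-p$.

\subsection{The local action}
Let $a\in\frac1d\Z^r$. Put $\Bh_a(M)=B(M)\otimes_R\C[[\eps]]$, where $q=e^{2\pi i(a+\eps)}$. Then
\begin{equation}\label{eq:limit}
\varprojlim_j\ H^0(T,M\otimes\LL_{d,j})\otimes_\Q\C\ =\bigoplus_{a\in\frac1d\Z^r/\Z^r}\Bh_a(M)\ .
\end{equation}
The left-hand side is a limit of Betti realisations of Nori motives, so $\GG$ acts on it. This action preserves each summand, does not depend on $d$, and satisfies
\begin{equation}\label{eq:semilinear}
g\big(u(\eps)v\big)=u(\lambda_g^{-1}\eps)\,g(v)\qquad\hbox{for }u\in\C[[\eps]]\ .
\end{equation}
It extends to $V_a(M)=\Bh_a(M)\otimes\Kh=\omega(M)\otimes_K\Kh$. Taylor expansion embeds $\Mer$ in $\Kh$ and $V(M)$ in $V_a(M)$. The action is functorial in $M$ and commutes with the K\"unneth maps, since these are motivic. Its restriction to $\GG^1$ is linear, and so defines a homomorphism
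$$\rho_a:\GG^1\longrightarrow G(\Kh)\ .$$

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For $g\in\GG$ write $g[\eta_j]=\sum_i[\eta_i]A_g(\eps)_{ij}$, with $A_g\in\GL_n(\Kh)$. Define
$$L^\dR_a(g;\eps)=A_g(\lambda_g\eps)\ ,\qquad L^\mm_a(g;\eps)=L(a+\lambda_g\eps)\,A_g(\lambda_g\eps)\ .$$
The coefficient of $\eps^\nu$ in $L^\mm_a(g;\eps)_{ij}$ is $\lambda_g^{|\nu|}$ times its coefficient in $\gamma_i(g[\eta_j])\in\C[[\eps]]$. As a function of $g$, it is a matrix coefficient of the motive $H^0(T,M\otimes\LL_{d,|\nu|+1})(-|\nu|)$, and so lies in $\Or(G_\mot)\otimes\C$.

The comparison isomorphism identifies this ring with the complexified rings of motivic and of de Rham periods. The period map becomes evaluation at $1$, the coaction becomes the coproduct, and $\Lef^\dR$ becomes $\lambda$. In particular the period of $L^\mm_a(\eps)$ is $L(a+\eps)$. By \eqref{eq:semilinear} we have $A_{gh}(\eps)=A_g(\eps)A_h(\lambda_g^{-1}\eps)$, whence
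$$L^\mm_a(gh;\lambda_h^{-1}\eps)=L^\mm_a(g;\eps)\,L^\dR_a(h;\lambda_h^{-1}\eps)\ .$$
This is \eqref{eq:coaction}, since $\Delta_{\mathrm{nor}}$ is the coaction on coefficients combined with $\eps\mapsto\eps\,(1\otimes(\Lef^\dR)^{-1})$. For $g\in\GG^1$, the matrix $L^\dR_a(g;\eps)$ is that of $\rho_a(g)$.
\end{proof}

\begin{lem}\label{lem:kummer}
For $y\in T(k)$, the group $\GG^1$ acts on $V_a(\delta_y)$ by a character $u_y$ with values in $1+(\eps)\C[[\eps]]$. It is trivial if and only if $y$ is a torsion point.
\end{lem}

\begin{proof}
The stalk of $[d]_*\Q$ at $y$ is a trivial motive. So $\GG^1$ acts on $\Bh_a(\delta_y)$ as it does on the limit of the stalks $(\Log_j)_y$, and trivially modulo $(\eps)$. These stalks are the symmetric powers of the Kummer motive $(\Log_2)_y$. Hence $u_y=1$ if and only if $\GG^1$ acts trivially on this motive, that is, if and only if it splits. It splits when $y$ is torsion, because $[m]^*\Log_2\cong\Log_2$ for all $m\geq1$. Otherwise its Hodge realisation, whose class is $\pm y\in(\C^\times\otimes\Q)^r$, does not split.
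\end{proof}

\subsection{The Hodge filtration is algebraic}
Let $\mu:\C^\times\to\GG$ be the cocharacter which acts by $z^p$ on the piece $I^{p,q}$ of Deligne's bigrading of the Hodge realisation. Let $\bar\mu$ be the complex conjugate cocharacter. Both are sections of $\lambda$. A \emph{weight vector} for $\mu$ is a vector $v$ with $\mu(z)v=z^pv$ for some $p\in\Z$, and similarly for $\bar\mu$.

\begin{prop}\label{prop:hodge}
If $v\in\Bh_a(M)$ is a weight vector for $\mu$, its image in $V_a(M)$ lies in $D(M)$. If it is a weight vector for $\bar\mu$, its image lies in $\Db(M)$.
\end{prop}

\begin{proof}
Put $M'=M\otimes[d]_*\Q$. Then \eqref{eq:limit} is $\Bh_0(M')$, and $\Gamma(M')=\bigoplus_a\Gamma(M)x^a$. The expansions of $[\eta x^a]$ and $c[\eta x^{-a}]$ at $0$ are those of $[\eta]$ and $c[\eta]$ at $a$. We may therefore assume that $a=0$. Complex conjugation on $\Bh_0(M)$ fixes $t=2\pi i\eps$ and agrees with $c$, so it is enough to treat $\mu$. Let $v$ have weight $p$. Its image $v_j$ in $H_j=H^0(T,M\otimes\Log_j)\otimes\C$ lies in $F^pH_j$ for every $j$.

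Let $\iota:T\to\overline T=(\mathbb P^1)^r$ be the inclusion. Let $\mathcal M$ and $\mathcal N_j$ be the filtered $\mathcal D$-modules underlying the Hodge realisations of $M$ and $\iota_*(M\otimes\Log_j)$. We index the filtrations decreasingly, so that they vanish in large degrees. By Saito's strictness theorem for the projective variety $\overline T$,
$$F^pH_j=H^0(\overline T,F^p\DR\,\mathcal N_j)\ ,\qquad F^p\DR\,\mathcal N_j=\big[F^p\mathcal N_j\to\Omega^1\otimes F^{p-1}\mathcal N_j\to\cdots\to\Omega^r\otimes F^{p-r}\mathcal N_j\big]\ ,$$
with the last term in degree zero. The functor $\iota_*$ is exact because $\iota$ is affine, and morphisms of mixed Hodge modules are strict. So $\mathcal N_{j+1}\to\mathcal N_j$ is strictly surjective, and its kernel is a sum of copies of $\mathcal N_1(j)$. Now $F^{p-r}(\mathcal N_1(j))=F^{p-r+j}\mathcal N_1$ vanishes for large $j$. Hence the complex $C=F^p\DR\,\mathcal N_j$ is independent of $j\gg0$, and all the $v_j$ come from a single class in $H^0(\overline T,C)$.

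Over $T$ we have, for $i\ge p-r$ and $j\gg0$,
$$F^i\mathcal N_j|_T=\bigoplus_\nu\eps^\nu F^{i+|\nu|}\mathcal M\ ,$$
and this sum is finite. Thus $C|_T$ is a subcomplex of the de Rham complex of $(\mathcal M[\eps],\nabla_\eps)$, compatibly with reduction modulo $(\eps)^j$. Since $T$ is affine, our class is represented in that complex by a polynomial $\sum_\nu\eps^\nu\eta_\nu$ with $\eta_\nu\in\Gamma(M)$. Therefore $v=\sum_\nu\eps^\nu[\eta_\nu]$, whose image lies in $D(M)$.
\end{proof}

\begin{lem}\label{lem:weights}
Every $\GG$-stable $\Kh$-subspace $U\subset V_a(M)$ is spanned by images of weight vectors for $\mu$ in $\Bh_a(M)$. The same holds for $\bar\mu$.
\end{lem}

\begin{proof}
The inverse image $\widehat U$ of $U$ in $\Bh_a(M)$ is a finitely generated $\GG$-stable $\C[[\eps]]$-module. By the Artin--Rees lemma, each $\widehat U/(\eps)^j\widehat U$ is a subquotient of a finite level of \eqref{eq:limit}, and so is an algebraic representation of $\mu$. Hence a basis of weight vectors of $\widehat U/(\eps)\widehat U$ lifts step by step to weight vectors of $\widehat U$. They generate $\widehat U$ by Nakayama's lemma.
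\end{proof}

\section{Comparing the local and global groups}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We extend all groups to $\Kh$. Let $H$ be the Zariski closure of $\rho_a(\GG^1)$ in $G$. By Lemma \ref{lem:kummer} it is contained in $G^\flat$. We prove that $H=G^\flat$ in two steps.

\smallskip
\emph{Step 1: $H$ contains $N$.} By Chevalley's theorem, it suffices to show that $N$ stabilises every $\GG^1$-stable line in every $V_a(M)$. Such a line lies in the eigenspace $U$ of a character $\GG^1\to\Kh^\times$. We show that $N$ acts on $U$ by scalars.

The semilinear action of $\GG$ normalises that of $\GG^1$, and so permutes its finitely many non-zero eigenspaces. It does so through $\GG/\GG^1=\C^\times$, which has no non-trivial finite quotient. Hence $U$ is $\GG$-stable.

Let $v\in U$ be the non-zero image of a weight vector for $\mu$. The line $\Kh v$ is stable under $\GG^1$ and $\mu(\C^\times)$, hence under $\GG$. By Lemma \ref{lem:weights} it is also spanned by the image of a weight vector for $\bar\mu$. By Proposition \ref{prop:hodge}, it is thus spanned by an element of $D(M)$ and by an element of $\Db(M)$. It is $\Pi'$-stable by Proposition \ref{prop:line}, and $N$-stable by Proposition \ref{prop:N}.

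By Lemma \ref{lem:weights}, the space $U$ has a basis $v_1,\ldots,v_m$ of such vectors. Multiplying them by powers of $\eps_1$, which has weight $-1$, we may assume that they all have the same weight. The previous paragraph then applies to each $v_i$ and to each $v_i+v_j$. So $N$ acts on $U$ by scalars.

\smallskip
\emph{Step 2: $H/N=G^1_\mot\times S$.} In terms of \eqref{eq:exact}, the image of $\rho_a(g)$ is the pair $(g,\,y\mapsto u_y(g))$. So the closed subgroup $H/N$ maps onto $G^1_\mot$. Let $S_0\subset S$ be the kernel of this projection.

Suppose that $S_0\ne S$. Then some non-torsion $y\in T(k)$ gives a character of $S$ which is trivial on $S_0$. On $H/N$ this character factors through a character of $G^1_\mot\times_\Q\Kh$. Every such character is defined over the algebraically closed subfield $\C$. Hence $u_y(g)\in\C^\times$ for all $g\in\GG^1$. Since $u_y\equiv1$ modulo $(\eps)$, we get $u_y=1$, which contradicts Lemma \ref{lem:kummer}. Thus $S_0=S$ and $H=G^\flat$.
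\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The group $G^\flat(M)$ is defined over $K$ without reference to $a$. The quotient $G(M)/G^\flat(M)$ acts faithfully on a finite sum of objects $\delta_\zeta(l)$, on which $\Pi$ acts through a finite group. This proves (i).

By the theorem, the left-hand side of (ii) is the dimension of the $G^\flat$-invariants in $\omega(M^\vee*M')$. These are given by the largest subobject of $M^\vee*M'$ which is a sum of objects $\delta_\zeta(l)$. Its rank is the right-hand side.
\end{proof}

\section{Example: Lauricella functions}

Let $X=\A^1\setminus\Sigma$ and $r=n+1$, and let $f$ be as in the introduction. It is a closed immersion, and $M=M_{X,f}=f_*\Q[1]$ has rank $n$.

\subsection{The difference Galois group}
The next lemma is a version of a standard fact about difference equations \cite[Chapter 1]{vdPS}. The proposition after it is an instance of Larsen's alternative, used as in \cite{Kat,FFK}.

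\begin{lem}\label{lem:finite}
If $\Pi(P)$ is finite, then $P$ is punctual.
\end{lem}

\begin{proof}
The category generated by $P$ is that of the representations of a finite group. Let $A$ correspond to the algebra of functions on this group. Then $D(A)$ is a finite \'etale $\C(s)$-algebra on which translations act by ring automorphisms. The branch locus of the normalisation of $\A^r$ in $D(A)$ is a proper closed subset stable under $\Z^r$, and so is empty. Since $\A^r$ is simply connected, $D(A)$ is a product of copies of $\C(s)$. Translations permute its primitive idempotents, so it is spanned by common eigenvectors with constant eigenvalues. Thus $A$ is punctual, and $P$ embeds in a sum of copies of $A$.
\end{proof}

\begin{prop}\label{prop:GLn}
One has $\Pi'(M)=\GL_n$.
\end{prop}

\begin{proof}
Let $1\le j\le n$. The map $X^j\to T$ given by $f(z_1)\cdots f(z_j)$ records, up to constant factors, the values on $\Sigma$ of the monic polynomial with roots $z_1,\ldots,z_j$. It is therefore the quotient by $\mathfrak S_j$ followed by a closed immersion. So $M_\C^{*j}$ is the intermediate extension of the local system, on a dense open subset of $X^j/\mathfrak S_j$, defined by the regular representation of $\mathfrak S_j$. All its simple constituents have support of dimension $j$.

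Take $j=n$. We find that the rank one object $\det M_\C\subset M_\C^{*n}$ is not punctual. Nor is any positive power of it. Indeed, if its $m$-th power were $\delta_y$, then its twist by $\delta_{y'}$ with $y'^m=y^{-1}$ would have finite order, and would be punctual by Lemma \ref{lem:finite}. Hence $\det\Pi'(M)=\G_m$. This settles the case $n=1$.

Let $n\ge2$ and take $j=2$. We find that $\dim\End(M_\C*M_\C^\vee)=\dim\End(M_\C*M_\C)\le2$. Since $M_\C$ is simple, $\Pi(M)$ is reductive, and so it acts absolutely irreducibly on $\mathfrak{pgl}_n$. The Lie algebra of its image in $\mathrm{PGL}_n$ is therefore zero or everything. In the first case $M_\C*M_\C^\vee$ would be a sum of $n^2$ objects of rank one by Lemma \ref{lem:finite}, which is impossible. So $\Pi(M)$ contains $\mathrm{SL}_n$. The same holds for $\Pi'(M)$, because $\Pi/\Pi'$ is commutative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lauricella}}
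Part (i) follows from Theorem \ref{thm:main} and Proposition \ref{prop:GLn}, since $\Pi'(M)\subset G^\flat(M)$. For the other parts, recall from \cite[\S2.1]{BD} that the columns of $L_\Sigma(s)$ express a basis of $D(M)$ in a Betti basis defined over $\Q(q)$. By Remark \ref{rem:sv}, the columns of $L_{\overline\Sigma}(-s)=\overline{L_\Sigma(-\bar s)}$ express a basis of $\Db(M)$.

\begin{proof}[Proof of (ii)]
The group in question is the common stabiliser of the subobjects of all tensor constructions on $M_\Sigma(s)$. A subobject is a pair of subspaces, defined over $\Q(s)$ and $\Q(e^{2\pi is})$ respectively, which correspond under $L_\Sigma(s)$. For very general $s$, the numbers $s_j$ and $e^{2\pi is_j}$ are algebraically independent. Each such pair is then the specialisation of a pair of subspaces over the corresponding function fields.

There are countably many pairs of the latter kind. So if one of them corresponds under $L_\Sigma(s)$ at a very general point, it does so identically in $s$. It then defines a subspace of a tensor construction on $V(M)$ which is translation-stable, being defined over $K$, and is spanned by de Rham classes. By Lemma \ref{lem:sub} this subspace is stable under $\Pi(M)=\GL_n$. Hence every subobject is $\GL_n$-stable.
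\end{proof}

\begin{proof}[Proof of (iii)]
Take $a=0$, so that $\eps=s$. Let $\mathcal U\rtimes\C^\times$ be the group of complex points of the Galois group of mixed Tate motives over the number field, for the canonical fiber functor $\varpi$. View the de Rham series $\FL^\varpi_\Sigma$ of \cite{BD} as a function on this group. It equals the identity matrix on $\C^\times$, which fixes the canonical de Rham paths. By \cite[\S8.2]{BD} it satisfies
$$\FL^\varpi_\Sigma(gh;s)=\FL^\varpi_\Sigma(g;\lambda_hs)\,\FL^\varpi_\Sigma(h;s)\ .$$
Hence its set of values is the subgroup $J=\FL^\varpi_\Sigma(\mathcal U)$ of $\GL_n(\C[[s]])$, and $J$ is stable under the scalings $s\mapsto zs$. The single-valued period map is a point of $\mathcal U\rtimes\C^\times$. So by \cite[Theorem 1.1 (ii) and \S2.3]{BD}, the group $J$ contains
$$L^\s_\Sigma(s)=L_{\overline\Sigma}(-s)^{-1}L_\Sigma(s)\ .$$

We show that $J$ is Zariski dense in $\GL_n$ over $\Kh$, following Step 1 of \S\ref{sec:compare}. Let $U$ be an eigenspace of $J$ in a tensor construction on $\Kh^n$. The scalings permute the finitely many non-zero eigenspaces, and so preserve $U$. As in Lemma \ref{lem:weights}, $U$ has a basis of vectors $w_i$ whose entries are homogeneous polynomials, and we may take them all of the same degree. Let $w$ be one of the $w_i$ or $w_i+w_j$. Since $L^\s_\Sigma w\in\Kh w$, the vectors $L_\Sigma(s)w$ and $L_{\overline\Sigma}(-s)w$ span the same line. The first lies in the structure $D$ and the second in $\Db$. By Propositions \ref{prop:line} and \ref{prop:GLn} this line is $\GL_n$-stable, and hence so is $\Kh w$. Thus $\GL_n$ acts on $U$ by scalars, and density follows from Chevalley's theorem.

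Finally, let $\Phi$ be a polynomial in $n^2$ variables over $\Q[[s]]$ with $\Phi(\FL^\mm_\Sigma)=0$. For $u\in\mathcal U$, apply the homomorphism $(\mathrm{per}\otimes u)\circ\Delta$ to each coefficient. By \cite[Theorems 1.1 (i) and 1.2]{BD} we obtain $\Phi(L_\Sigma\,\FL^\varpi_\Sigma(u))=0$. So $\Phi$ vanishes on the dense set $L_\Sigma J$, and $\Phi=0$.
\end{proof}

\end{document}
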